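\documentclass[11pt,reqno]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{q}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cat}{^{\frown}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Trees, rotundity and fixed points]{Weakly null trees, rotundity
  and the weak fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We settle two problems on the weak fixed point property for
  nonexpansive maps.  First, we show that a Banach space which fails
  the property contains, in every equivalent norm, almost isometric
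  weakly null $\ell_1^+$-trees of all finite orders.  Hence the
  property survives every renorming of a space with Garc\'{\i}a-Falset
  coefficient less than $2$, or with Szlenk index at most $\omega$.
  Examples are $c_0(\ell_2)$ and the compact operators on $\ell_2$.
  Second, we show that strict convexity does not imply the property.
  Indeed $L_1$ fails it in locally uniformly rotund norms arbitrarily
  close to the usual one.
\end{abstract}

\maketitle

\section{Introduction}

A real Banach space has the \emph{weak fixed point property} (w-FPP)
if every nonexpansive self-map of a non-empty weakly compact convex
subset has a fixed point.  Alspach \cite{a} showed that $L_1$ fails
it.  Most of the classical sufficient conditions are inequalities for
the norm (see \cite{gk}, \cite{ks}).  A typical one, due to
Garc\'{\i}a-Falset \cite{gf}, is $R(X)<2$, where
\[ R(X)=\sup\bigl\{\liminf_n\|x+x_n\| : \|x\|\leq1,\ \|x_n\|\leq1,\
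   x_n\to0\text{ weakly}\bigr\}. \]
Such an inequality can be destroyed by a renorming.  The
\emph{stability problem} asks how far the norm may be changed before
the w-FPP itself is lost.  The classical answers are finite bounds on
the Banach--Mazur distance, as in \cite{bs} and \cite{db}.

Two recent preprints remove these bounds in important cases.  The
preprint \cite{oai} proves the fixed point property for all reflexive
spaces, and an extension to the w-FPP for spaces with the
Radon--Nikod\'ym property is reported in \cite[Section~6]{b}.  Barroso
\cite{b} obtains the w-FPP in every equivalent norm for $c_0$, for
$c_0$-sums of Schur spaces, and for $c_0(\ell_p)$ when
$p>(3+\sqrt5)/2$.  His method requires sums of weakly null vectors to
grow slowly, and it does not reach $c_0\oplus\ell_2$.  Nor does it
reach the space $\mathcal K(\ell_2)$ of compact operators, which has
the w-FPP in its usual norm \cite{dr}.

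We approach the problem through trees.  Judd and Odell \cite{jo}
carried James' blocking argument \cite{j} over to $\ell_1$-trees.  They
regard a large tree as a tree whose nodes have been replaced by trees,
and show that either an inner tree or the outer one has a better
constant.  We extract trees with a fixed constant from a fixed point
free map and then improve the constant in the same way.  The terms
below are defined in Section~\ref{prelim}.

\begin{thm}\label{main}
  Suppose that $X$ fails the w-FPP and is isomorphic to a subspace of
  $Y$.  Then for every $N\geq1$ and every $\e>0$ there is a weakly null
  $\ell_1^+$-$(1+\e)$-tree of order $N$ on $Y$.
\end{thm}

We prove this in Sections~\ref{minimal} and~\ref{proof-main}.  In
Section~\ref{estimates} we deduce that the stability constant is
infinite for every space satisfying Garc\'{\i}a-Falset's condition.

\begin{cor}\label{stable}
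  Suppose that $R(Y)<2$, or that the Szlenk index of $Y$ is at most
  $\omega$.  Then every Banach space isomorphic to a subspace of $Y$
  has the w-FPP.  This applies to $Y=\mathcal K(\ell_2)$ and to
  $Y=c_0(\ell_p)$ for all $1\leq p<\infty$.
\end{cor}

By Theorem~\ref{main}, failure of the w-FPP produces long segments
arbitrarily close to the unit sphere.  Must there be a segment
\emph{on} the sphere?  In other words, does every strictly convex space
have the w-FPP?  Uniform convexity in every direction is sufficient
\cite{djs}, and so is the uniform Kadec--Klee property \cite{ds}.  To
our knowledge the question has remained open for strict convexity, for
the Kadec--Klee property, and for local uniform rotundity (LUR), which
implies both.  In Section~\ref{rotund} we answer all three negatively,
by a direct construction which does not use the blocking argument.

\begin{thm}\label{lur}
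  For every $\e\in(0,1)$ there is an LUR norm $|\cdot|$ on $L_1[0,1]$
  with
  \[ (1-\e)\|\cdot\|_1\leq|\cdot|\leq(1+\e)\|\cdot\|_1 \]
  which fails the w-FPP.  More generally, let $Z$ contain an isomorphic
  copy of $L_1[0,1]$.  If $Z$ has an equivalent LUR (respectively,
  strictly convex) norm, then it has such a norm which fails the w-FPP.
\end{thm}

\section{Preliminaries on trees}\label{prelim}

For a finite sequence $s$ of positive integers, $|s|$ is its length,
$s|k$ is its initial segment of length $k$, and $s\cat t$ denotes
concatenation.  We write $B(X)$ for the closed unit ball of $X$.  We
fix a free ultrafilter on $\N$ and write $\Lim$ for limits along it.

\begin{defn}\label{tree-def} Weakly null tree.

  A \emph{weakly null tree of order $N$} on $X$ is a family
  $(x_s)_{1\leq|s|\leq N}$, contained in a weakly compact subset of
  $B(X)$, such that $(x_{s\cat n})_{n=1}^{\infty}$ is weakly null
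  whenever $0\leq|s|<N$.  Its \emph{branches} are the sequences
  $(x_{s|k})_{k=1}^N$ with $s\in\N^N$.  It is an
  \emph{$\ell_1^+$-$K$-tree} if every branch satisfies
  \[ \Bigl\|\sum_{k=1}^Na_kx_{s|k}\Bigr\|\geq\frac1K\sum_{k=1}^Na_k
     \qquad(a_1,\dots,a_N\geq0). \]
\end{defn}

Weakly null $\ell_1^+$-trees were studied by Alspach, Judd and Odell
\cite{ajo}.  We have added the requirement of weak compactness so that
we may work with sequences even when $X$ contains $\ell_1$.  It will be
enough to keep track of the averages along branches.

\begin{defn} The constants $\kappa_N(X)$.

  For $N\geq1$ let
  \[ \kappa_N(X)=\sup\ \inf_{s\in\N^N}
     \Bigl\|\frac1N\sum_{k=1}^Nx_{s|k}\Bigr\|, \]
  where the supremum is over all weakly null trees of order $N$ on $X$.
\end{defn}

\begin{lem}\label{easy}
  Let $X$ and $Y$ be Banach spaces.
  \begin{enumerate}
  \item[(i)] $\kappa_N(X)\leq1$, and $\kappa_2(X)\leq R(X)/2$.
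  \item[(ii)] If $J:X\to Y$ is linear and
    $D^{-1}\|x\|\leq\|Jx\|\leq\|x\|$ for all $x$, then
    $\kappa_N(X)\leq D\kappa_N(Y)$.
  \item[(iii)] If $\kappa_N(X)=1$, then for every $\e>0$ there is a
    weakly null $\ell_1^+$-$(1+\e)$-tree of order $N$ on $X$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (i) is immediate from the definitions, and for (ii) we apply $J$
  to each node.  For (iii) let $1-\delta=(1+\e)^{-1}$ and take a tree
  all of whose branch sums have norm at least $N-\delta$.  A norm one
  functional which norms a branch sum is at least $1-\delta$ on each
  term of that branch.  This gives the required estimate.
\end{proof}

\section{Trees in a minimal set}\label{minimal}

Let $T$ be a fixed point free nonexpansive self-map of a non-empty
weakly compact convex subset of $X$.  By Zorn's lemma there is a
minimal non-empty weakly compact convex $T$-invariant subset $C$.  It
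has more than one point, and after scaling we may assume that
$\diam C=1$.  We call $d(x)=\|Tx-x\|$ the \emph{defect} of $x\in C$.
The following facts are standard; the second is the Goebel--Karlovitz
lemma.  Proofs are given in \cite{gk}.

\begin{fact}\label{karl}
  With $C$ and $T$ as above:
  \begin{enumerate}
  \item[(i)] $C$ is separable, and hence metrizable in the weak
    topology.
  \item[(ii)] For all $z\in C$ and $\e>0$ there is $\delta>0$ such that
    $\|x-z\|\geq1-\e$ whenever $x\in C$ and $d(x)\leq\delta$.
  \end{enumerate}
\end{fact}

For $n\geq1$ the contraction principle defines the \emph{resolvent}
$R_n:C\to C$ by
\[ R_nx=\tfrac1nx+\bigl(1-\tfrac1n\bigr)TR_nx. \]
Subtracting this equation at two points shows that $R_n$ is
nonexpansive.  We also have $TR_nx-R_nx=\frac1n(TR_nx-x)$ and
$\|R_nx-x\|\leq(1-\frac1n)(\|R_nx-x\|+d(x))$.  Therefore
\begin{equation}\label{res}
  d(R_nx)\leq1/n\qquad\text{and}\qquad\|R_nx-x\|\leq n\,d(x)
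  \qquad(x\in C).
\end{equation}

We shall build a point of small defect which depends on $N$ integers,
each of which has influence at most $2/N$ when the later ones are
large.  Letting the integers tend to infinity one at a time then yields
a tree.  The idea of composing resolvents with convex combinations
comes from \cite{oai} and \cite{b}, though our composition is
different.  Successive weak limits were used in this way by Kalton and
Randrianarivony \cite{kr}, for Lipschitz maps on Hamming graphs.

\begin{prop}\label{half}
  If $X$ fails the w-FPP, then $\kappa_N(X)\geq1/2$ for every $N$.
\end{prop}

\begin{proof}
  Take $C$ and $T$ as above, and fix $N$ and $a\in C$.  For
  $1\leq k\leq N$ and $n\geq1$ set
  \[ t_k=\frac1{N-k+1},\qquad
     S_{k,n}x=R_n\bigl((1-t_k)x+t_ka\bigr)\quad(x\in C). \]
  The map $S_{k,n}$ is $(1-t_k)$-Lipschitz.  Thus
  $S_{1,n_1}\cdots S_{k-1,n_{k-1}}$ has Lipschitz constant at most
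  \begin{equation}\label{lip}
    \prod_{j<k}(1-t_j)=\frac{N-k+1}{N}=\frac1{Nt_k}\leq1.
  \end{equation}
  Since $R_n$ is nonexpansive, \eqref{res} gives
  \begin{equation}\label{move}
    \|S_{k,n}x-x\|\leq\|S_{k,n}x-R_nx\|+\|R_nx-x\|\leq t_k+n\,d(x).
  \end{equation}

  For $s=(n_1,\dots,n_N)$ let $z_s=S_{1,n_1}\cdots S_{N,n_N}a$.  For
  $|s|<N$ define $z_s\in C$, by downward induction on $|s|$, as the
  weak limit $\Lim_nz_{s\cat n}$.  We claim that
  \begin{equation}\label{step}
    \|z_{s\cat n}-z_s\|\leq2/N\qquad(0\leq|s|<N,\ n\geq1).
  \end{equation}
  By weak lower semicontinuity of the norm, it suffices to show that
  $\|z_{s\cat n}-z_{s\cat m}\|\leq2/N$ for all $n$ and $m$.  Let
  $|s|=k-1$.  If $k=N$, this follows from \eqref{lip} and $\diam C=1$.
  If $k<N$, take any $u=(n_{k+1},\dots,n_N)$ and put
  $x=S_{k+1,n_{k+1}}\cdots S_{N,n_N}a$.  This point is in the range of
  $R_{n_{k+1}}$, so $d(x)\leq1/n_{k+1}$.  By \eqref{lip} and
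  \eqref{move},
  \[ \|z_{s\cat n\cat u}-z_{s\cat m\cat u}\|
     \leq\frac1{Nt_k}\|S_{k,n}x-S_{k,m}x\|
     \leq\frac2N+\frac{n+m}{n_{k+1}}. \]
  Taking weak limits in $n_N,\dots,n_{k+1}$, in that order, proves the
  claim.

  Let $\e>0$.  By Fact~\ref{karl}~(ii), applied to $z_{\emptyset}$, and
  by \eqref{res}, there is $n_0$ such that
  \[ \|z_s-z_{\emptyset}\|\geq1-\e\qquad
     (s=(n_1,\dots,n_N),\ n_1\geq n_0). \]
  By Fact~\ref{karl}~(i), for each $s$ with $|s|<N$ some subsequence of
  $(z_{s\cat n})_n$ converges weakly to $z_s$.  Starting from the root,
  we keep only these subsequences, with $n_1\geq n_0$, and relabel each
  of them by $\N$.  Now put
  \[ x_{s\cat n}=\tfrac N2(z_{s\cat n}-z_s). \]
  By \eqref{step} these vectors lie in the weakly compact set
  $B(X)\cap\frac N2(C-C)$, so they form a weakly null tree of order
  $N$.  The average along the branch $s$ is
  $\frac12(z_s-z_{\emptyset})$.  Hence $\kappa_N(X)\geq(1-\e)/2$.
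\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-main}

The next lemma is the argument of \cite[Section~4]{jo} adapted to our
trees.  A tree of order $MN$ is viewed as a tree of order $N$ made of
trees of order $M$.  The only additional task is to choose the blocks
so that they are again weakly null.

\begin{lem}\label{blocks}
  $\kappa_{MN}(X)\leq\kappa_M(X)\kappa_N(X)$ for all $M,N\geq1$.
\end{lem}

\begin{proof}
  Let $(x_s)$ be a weakly null tree of order $MN$, contained in a
  weakly compact set $L$, and let $\theta>\kappa_M(X)$.  Choose
  functionals $(f_i)_{i=1}^{\infty}$ which separate the points of the
  separable space $[x_s]$.

  Fix $s$ with $|s|\in\{0,M,\dots,(N-1)M\}$ and $m\geq1$, and consider
  the inner tree $(x_{s\cat t})_{1\leq|t|\leq M}$.  Delete every node
  $x$ with $\max_{i\leq m}|f_i(x)|>1/m$, together with all nodes after
  it.  The root and each remaining node lose only finitely many
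  immediate successors.  After relabeling we therefore still have a
  weakly null tree of order $M$.  Hence there is $t=t(s,m)\in\N^M$ such
  that the block
  \[ y(s,m)=\frac1M\sum_{k=1}^Mx_{s\cat(t|k)} \]
  satisfies $\|y(s,m)\|<\theta$ and $|f_i(y(s,m))|\leq1/m$ for
  $i\leq m$.

  All these blocks belong to the weakly compact set
  $\frac1M(L+\dots+L)$.  Every weak cluster point of $(y(s,m))_m$ lies
  in the closed span of the tree and is annihilated by each $f_i$.
  Thus $(y(s,m))_m$ is weakly null.

  Set $\sigma(\emptyset)=\emptyset$ and, for $|u|<N$,
  \[ \sigma(u\cat m)=\sigma(u)\cat t(\sigma(u),m),\qquad
     y_{u\cat m}=\theta^{-1}y(\sigma(u),m). \]
  Then $(y_u)$ is a weakly null tree of order $N$, and for $u\in\N^N$,
  \[ \frac1{MN}\sum_{k=1}^{MN}x_{\sigma(u)|k}
     =\frac{\theta}{N}\sum_{k=1}^Ny_{u|k}. \]
  The infimum over $u$ of the norm of the right side is at most
  $\theta\kappa_N(X)$.  Letting $\theta$ decrease to $\kappa_M(X)$
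  completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Proposition~\ref{half} and Lemma~\ref{easy}~(ii) there is $c>0$
  with $\kappa_N(Y)\geq c$ for all $N$.  Lemma~\ref{blocks} gives
  $c\leq\kappa_{N^j}(Y)\leq\kappa_N(Y)^j$ for all $j$.  Hence
  $\kappa_N(Y)=1$, and Lemma~\ref{easy}~(iii) applies.
\end{proof}

\section{Estimating the constants of a Banach space}\label{estimates}

To apply Theorem~\ref{main} to all isomorphic copies of subspaces of
$Y$, we need only find one $N$ with $\kappa_N(Y)<1$.

\begin{defn} Szlenk index at most $\omega$.

  Fix $\delta>0$ and let $A_0=B(Y^*)$.  Given $A_j$, let $A_{j+1}$
  consist of those $f\in A_j$ for which every relative weak$^*$
  neighborhood of $f$ in $A_j$ has norm diameter greater than $\delta$.
  These sets are weak$^*$ compact.  We write $\Sz(Y)\leq\omega$ if for
  every $\delta>0$ some $A_m$ is empty.
\end{defn}

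The connection between this index and $\ell_1^+$-trees is due to
\cite{ajo}.  We include the short estimate that we need.

\begin{lem}\label{szlenk}
  If $A_m=\emptyset$ for a given $\delta>0$, then
  $\kappa_N(Y)\leq\delta+2m/N$.
\end{lem}

\begin{proof}
  Let $(x_s)$ be a weakly null tree of order $N$.  For $s\in\N^N$
  choose $f_s\in B(Y^*)$ norming $\sum_kx_{s|k}$.  For $|s|<N$ let
  $f_s=\Lim_nf_{s\cat n}$ in the weak$^*$ topology.  Let $r(s)<m$ be
  the largest $j$ with $f_s\in A_j$.

  If $j=\Lim_nr(s\cat n)$, then $f_s\in A_j$.  If also
  $\Lim_n\|f_{s\cat n}-f_s\|>\delta$, then $f_s\in A_{j+1}$.  As
  $(x_{s\cat n})_n$ is weakly null, it follows that
  \[ \Lim_nf_{s\cat n}(x_{s\cat n})\leq\Lim_n\|f_{s\cat n}-f_s\|
     \leq\delta+2\bigl(r(s)-\Lim_nr(s\cat n)\bigr). \]
  Write $\Lim_s$ for $\Lim_{n_1}\cdots\Lim_{n_N}$.  Summing over the
  levels, we obtain
  \[ \Lim_s\Bigl\|\sum_{k=1}^Nx_{s|k}\Bigr\|
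     =\sum_{k=1}^N\Lim_sf_{s|k}(x_{s|k})\leq N\delta+2m.\qedhere \]
\end{proof}

\begin{lem}\label{examples}
  The following estimates hold.
  \begin{enumerate}
  \item[(i)] If $Y$ is the $c_0$-sum of spaces $Y_j$, then
    $R(Y)\leq\max\{1,\sup_jR(Y_j)\}$.
  \item[(ii)] $R(\mathcal K(\ell_2))\leq1.9$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $x$ and $x_n$ be as in the definition of $R$.  For (i) we may
  assume, by density, that $x$ has finite support.  Pass to a
  subsequence along which $\|x(j)+x_n(j)\|$ converges for each $j$ in
  that support.  Each limit is at most $R(Y_j)$, and the other
  coordinates have norm at most $1$.

  For (ii) we may assume that $x=PxP$ for an orthogonal projection $P$
  of finite rank.  Then $\|Px_nP\|\to0$.  Let $\xi,\eta$ be unit
  vectors.  If $\|P\xi\|\leq0.9$ or $\|P\eta\|\leq0.9$, then
  $|\langle(x+x_n)\xi,\eta\rangle|\leq0.9+1$.  Otherwise $\xi-P\xi$ and
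  $\eta-P\eta$ have norm less than $0.44$, and so
  $|\langle(x+x_n)\xi,\eta\rangle|\leq1+\|Px_nP\|+0.88$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
  By Lemma~\ref{easy}~(i) or Lemma~\ref{szlenk}, $\kappa_N(Y)<1$ for
  some $N$.  Thus for small $\e$ there is no weakly null
  $\ell_1^+$-$(1+\e)$-tree of order $N$ on $Y$, and Theorem~\ref{main}
  gives the first assertion.  The examples follow from
  Lemma~\ref{examples}, since $R(\ell_p)=2^{1/p}$ for $1<p<\infty$,
  while $R(\ell_1)=1$ by the Schur property.
\end{proof}

\section{Proof of Theorem~\ref{lur}}\label{rotund}

We shall construct a fixed point free map $T$ and a seminorm $p$ with
\[ \|Tx-Ty\|\leq p(x-y),\qquad p(h)<\|h\|\quad(h\neq0). \]
Then $T$ is nonexpansive for \emph{every} norm between $p$ and
$\|\cdot\|$.  The gap between the two cannot be uniform, or $T$ would
be a strict contraction.  We first show that a pointwise gap leaves
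room for an LUR norm.

For a seminorm $\nu$ put
\[ Q_{\nu}(x,y)=2\nu(x)^2+2\nu(y)^2-\nu(x+y)^2
   \geq\bigl(\nu(x)-\nu(y)\bigr)^2. \]
Thus $Q_{\nu}(x,x_k)\to0$ if and only if both $\nu(x_k)$ and
$\nu(\frac12(x+x_k))$ tend to $\nu(x)$.  A norm $\nu$ is LUR if
$Q_{\nu}(x,x_k)\to0$ implies $x_k\to x$.  It is strictly convex if this
implication holds for constant sequences $(x_k)$.  The use of sums of
squares below is standard in renorming theory \cite[Chapter~II]{dgz}.

\begin{lem}\label{sandwich}
  Suppose that $(Z,\|\cdot\|)$ has an equivalent LUR (respectively,
  strictly convex) norm.  Let $p$ be a seminorm on $Z$ with
  $p(z)<\|z\|$ for all $z\neq0$, and let $0<\e<1$.  Then there is an
  LUR (respectively, strictly convex) norm $|\cdot|$ with
  \[ \max\{p(z),(1-\e)\|z\|\}\leq|z|\leq\|z\|\qquad(z\in Z). \]
\end{lem}

\begin{proof}
  Let $r\leq\|\cdot\|$ be an equivalent LUR norm.  For $i\geq1$ define
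  \[ \mu_i(z)^2=\Bigl(1-\frac{\e}{i}\Bigr)\|z\|^2+\frac{\e}{i}\,r(z)^2,
     \qquad\nu_i=\max\{p,\mu_i\}, \]
  and let $|z|^2=\sum_{i=1}^{\infty}2^{-i}\nu_i(z)^2$.  Each $\nu_i$
  satisfies the stated inequalities, and hence so does $|\cdot|$.

  Suppose that $Q_{|\cdot|}(x,x_k)\to0$.  Then $|x_k|\to|x|$, so
  $(x_k)$ is bounded and we may assume that $x\neq0$.  Since
  $\mu_i(x)\to\|x\|>p(x)$, we can fix $i$ with $\mu_i(x)>p(x)$.  Then
  $\nu_i=\mu_i$ on some ball $U$ centered at $x$.

  As $Q_{|\cdot|}\geq2^{-i}Q_{\nu_i}$, the convex functions
  $t\mapsto\nu_i(x+t(x_k-x))$ converge to $\nu_i(x)$ at $t=0,\frac12$
  and $1$.  By convexity they do so at every $t\in[0,1]$.  Choose
  $t\in(0,1)$ so small that $y_k=x+t(x_k-x)$ lies in $U$ for all $k$.
  Then $\mu_i(y_k)$ and $\mu_i(\frac12(x+y_k))$ tend to $\mu_i(x)$.
  Hence
  \[ \frac{\e}{i}\,Q_r(x,y_k)\leq Q_{\mu_i}(x,y_k)\to0. \]
  Since $r$ is LUR, $y_k\to x$, and therefore $x_k\to x$.  For strict
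  convexity we apply the same argument to constant sequences.
\end{proof}

We turn to the map.  Like Alspach's \cite{a}, it is built by passing
from a function to the region under its graph.  Burns, Lennard and
Sivek \cite{bls} earlier used a geometric average, of the iterates of
Alspach's map, to obtain a fixed point free map which strictly
decreases distances.  We need the decrease to be measured by a
seminorm, and in the following version this is immediate.

Let $\Omega=[0,1]^{\N}$ with the product of Lebesgue measures, so that
$L_1(\Omega)$ is isometric to $L_1[0,1]$.  Let $E_j$ be the conditional
expectation which integrates out the first $j$ coordinates
$\omega_1,\dots,\omega_j$, with $E_0$ the identity.  Functions of
finitely many coordinates are dense, so $E_jh\to\int h$ in norm for
every $h\in L_1(\Omega)$.  Set
\[ C=\Bigl\{x\in L_1(\Omega):0\leq x\leq1,\ \int x=\tfrac12\Bigr\},
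   \qquad V=\Bigl\{h\in L_1(\Omega):\int h=0\Bigr\}. \]
The set $C$ is a closed convex subset of an order interval, and hence
is weakly compact.  Also $C-C\subset V$.

\begin{lem}\label{map}
  There are a fixed point free map $T:C\to C$ and a seminorm $p$ on $V$
  such that $p(h)<\|h\|_1$ for $h\neq0$ and
  $\|Tx-Ty\|_1\leq p(x-y)$ for $x,y\in C$.
\end{lem}

\begin{proof}
  For $x\in C$ and $j\geq1$ let $H_jx$ be the indicator function of the
  set $\{\omega:\omega_j\leq(E_jx)(\omega)\}$.  The function $E_jx$
  takes values in $[0,1]$ and depends only on the coordinates after the
  $j$th.  Integrating in $\omega_j$ therefore gives
  \[ E_jH_jx=E_jx,\qquad\|H_jx-H_jy\|_1=\|E_j(x-y)\|_1. \]
  In particular $H_j$ maps $C$ into $C$.  Define
  \[ Tx=\sum_{j=1}^{\infty}2^{-j}H_jx,\qquad
     p(h)=\sum_{j=1}^{\infty}2^{-j}\|E_jh\|_1. \]
  Then $T$ maps $C$ into $C$ and $\|Tx-Ty\|_1\leq p(x-y)$.  For
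  $h\in V$ we have $\|E_jh\|_1\leq\|h\|_1$ and $\|E_jh\|_1\to0$.  Thus
  $p(h)<\|h\|_1$ unless $h=0$.

  Suppose that $Tx=x$.  Observe that $E_kH_jx=E_kx$ for $j\leq k$,
  while $E_kH_jx=H_jx$ for $j>k$.  Applying $E_k$ to $x=Tx$ we find
  \[ 2^{-k}E_kx=\sum_{j>k}2^{-j}H_jx\qquad(k\geq0). \]
  Subtracting consecutive identities gives $H_kx=2E_{k-1}x-E_kx$, which
  converges in norm to the constant $\frac12$.  But $H_kx$ is an
  indicator function, so $\|H_kx-\frac12\|_1=\frac12$ for all $k$.  This
  is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lur}]
  We identify $L_1(\Omega)$ with a subspace of $Z$.  An equivalent norm
  on a subspace extends to an equivalent norm on the whole space, so we
  may assume that the norm $\|\cdot\|$ of $Z$ extends $\|\cdot\|_1$.
  With $T$ and $p$ from Lemma~\ref{map}, put
  \[ \tilde p(z)=\inf_{h\in V}\bigl(p(h)+\|z-h\|\bigr),\qquad
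     \|z\|'=\|z\|+\e\dist(z,V). \]
  Then $\tilde p$ is a seminorm which extends $p$, and
  $\tilde p\leq\|\cdot\|$.  For $z\neq0$ we have $\tilde p(z)<\|z\|'$:
  this follows from Lemma~\ref{map} if $z\in V$, and from
  $\dist(z,V)>0$ otherwise.

  Let $|\cdot|$ be the norm given by Lemma~\ref{sandwich} for
  $\tilde p$ and $\|\cdot\|'$.  Then
  $(1-\e)\|\cdot\|\leq|\cdot|\leq(1+\e)\|\cdot\|$.  For $x,y\in C$ both
  $x-y$ and $Tx-Ty$ lie in $V$, and so
  \[ |Tx-Ty|\leq\|Tx-Ty\|_1\leq p(x-y)\leq|x-y|. \]
  Thus $(Z,|\cdot|)$ fails the w-FPP.  Every separable space has an
  equivalent LUR norm by Kadec's theorem \cite[Chapter~II]{dgz}.  Taking
  $Z=L_1(\Omega)$ therefore gives the first assertion.
\end{proof}

\section{Final remarks}

\begin{rem}
  We record some consequences and limitations.
  \begin{enumerate}
  \item Corollary~\ref{stable} and Lemma~\ref{examples}~(i) contain the
    results of \cite{b} on $c_0$-sums quoted in the introduction.  Since
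    $R(X)<2$ for uniformly convex $X$, we also obtain an independent
    proof of the superreflexive case of \cite{oai}.

  \item We do not recover \cite{oai} in full.  Tsirelson's space is
    reflexive, and its unit vector basis yields weakly null
    $\ell_1^+$-$2$-trees of every finite order.

  \item By Theorem~\ref{lur}, $C[0,1]$ has an equivalent LUR norm, and
    $\ell_{\infty}$ an equivalent strictly convex norm, which fail the
    w-FPP.

  \item For $N\geq2$ we cannot take $\e=0$ in Theorem~\ref{main}.  In a
    strictly convex space every branch of an $\ell_1^+$-$1$-tree is a
    constant sequence of unit vectors, so such a tree is not weakly
    null.  Now take $X=Y$ from Theorem~\ref{lur}.
  \end{enumerate}
\end{rem}

The results of \cite{jo} concern trees of all countable orders.  In
Proposition~\ref{half} the order $N$ must be fixed before the
resolvents are chosen, and we have not been able to remove this
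restriction.  Trees of all countable orders would rule out a separable
dual, by \cite{ajo}.  This leaves the following question.

\begin{q}
  Does every Banach space with separable dual have the w-FPP?
\end{q}

\end{document}
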